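# Limits on Kelvon-induced vortex decay in oblate Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the bending of a vortex line can change its lifetime in a harmonically trapped Bose-Einstein condensate. From the nonlinear Thomas-Fermi line equation with mutual friction we derive closed-form upper and lower bounds on the lifetime, without expanding in the Kelvin wave amplitude, for every trap aspect ratio $\Lambda\ge1$. Compared with a rigid straight vortex having the same ratio of angular momentum to energy, a bent vortex decays at most 1.31 times faster in a sphere, and at most 1.08 times faster for $\Lambda\ge2$. Sound emission changes this bound only by a term that vanishes in the Thomas-Fermi limit. We also bound the mean first exit time of a thermally fluctuating line from below, at any temperature, friction and Kelvon cutoff. The results indicate that the slower decay seen in simulations of oblate traps, previously attributed to the freezing out of Kelvons, is mainly an effect of the larger condensate radius.

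## I. INTRODUCTION

A quantized vortex in a nonrotating Bose-Einstein condensate (BEC) loses energy to the thermal cloud and spirals out to the surface. The lifetime has been calculated analytically for a rigid straight line, both without noise [1] and with it [2], and numerically in kinetic theory [3] and with the stochastic projected Gross-Pitaevskii equation (SPGPE) [4–6]. The mutual friction coefficient of a two-dimensional (2D) vortex can now be obtained from reservoir theory [7,8].

A vortex in three dimensions also carries Kelvin waves, or Kelvons. Svidzinsky and Fetter [9] derived the motion of a curved line in a Thomas-Fermi condensate and found its small-amplitude modes. Aftalion and Rivière [10] obtained the line energy, and Aftalion and Jerrard [11] studied its minimizers. The role of Kelvons in decay was examined by Rooney, Blakie, Anderson and Bradley [5], in SPGPE simulations of $5\times10^5$ atoms at fixed geometric mean trap frequency. They found that the Kelvon power and the decay rate fall together as the trap is flattened, and that the rate levels off near an aspect ratio $\Lambda_c\approx8$. They attributed the faster decay in rounder traps to sound radiated by the wobbling line. We know of no analytic result that controls the lifetime of a strongly bent or thermally fluctuating line.

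Here we obtain such control for all spherical and oblate traps. The conservative motion can move energy among Kelvin modes in complicated ways, but it cannot change the angular momentum. We show that the rate at which friction removes angular momentum is limited by the energy and angular momentum alone. Together with a lower bound on the dissipation, this confines the lifetime to an explicit interval around the straight-line value, Eq. (7). Bending can accelerate the decay by less than 8% already at $\Lambda=2$.

We then extend the lower bound to thermal Kelvons, Eq. (21). This step uses the known inequality between currents and entropy production in Langevin systems [12].

Our framework is the vortex line model of Refs. [9,10], which holds to logarithmic accuracy when both condensate radii greatly exceed the healing length. The bounds are exact within that model. They are not theorems about the full SPGPE.

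## II. SYSTEM AND EQUATION OF MOTION

### A. Physical system

We consider $N_0$ condensed atoms of mass $m$ in an axisymmetric harmonic trap with $\Lambda=\omega_z/\omega_r\ge1$. Lengths are in units of the radius $R=(2\mu/m\omega_r^2)^{1/2}$. In units of its peak value $n_0$, the density is

$$n=1-r^2-\Lambda^2z^2 .$$

A vortex line has arc length $s$ and unit tangent $\hat{\mathbf t}$, and is either closed or ends on the surface $n=0$. With $d\nu=(3\Lambda/4)\,ds$, we define

$$E=\int n\,d\nu,\qquad L=\frac54\int n^2\,\hat t_z\,d\nu,\qquad I=\int n r^2\,d\nu . \tag{1}$$

Here $L$ is the axial angular momentum in units of $N_0\hbar$, and $E$ is the energy [10] in units of

$$E_v=N_0\hbar\Omega_c=\frac{4\pi\hbar^2n_0R_z\ell}{3m},\qquad \Omega_c=\frac{5\hbar\ell}{2mR^2}.$$

We have written $R_z=R/\Lambda$ and $\ell=\ln(R/\xi)$, with $\xi$ the healing length. For a straight line at radius $r$, setting $q=1-r^2$ gives $E=q^{3/2}$, $L=q^{5/2}$ and $I=E-L$.

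### B. Vortex line formalism

The force on the line is

$$\mathbf F=\partial_s(n\hat{\mathbf t})-\nabla n=n\mathbf k-\nabla_\perp n ,$$

where $\mathbf k=\partial_s\hat{\mathbf t}$ and $\perp$ denotes the part normal to the line. Adding mutual friction $\alpha$ in the standard form [13] to the velocity of Ref. [9] gives

$$\dot{\mathbf x}_\perp=\frac{\beta}{n}\left(\hat{\mathbf t}\times\mathbf F+\alpha\mathbf F\right),\qquad \beta=\frac{\hbar\ell}{2mR^2}. \tag{2}$$

We treat $\alpha$ as given. We consider solutions that are smooth up to their ends for $t>0$, and do not address their existence. The natural decay rate is

$$\Gamma=6\alpha\beta=\frac{3\alpha\hbar\ell}{mR^2}.$$

Under a displacement $\delta\mathbf x$, with $\mathbf K=\hat{\mathbf z}\times\mathbf x$,

$$\delta E=-\int\mathbf F\cdot\delta\mathbf x\,d\nu,\qquad \delta L=5\int n\,\delta\mathbf x\cdot(\hat{\mathbf t}\times\mathbf K)\,d\nu . \tag{3}$$

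There are no end terms because $n$ vanishes there. Rotational invariance gives $\int\mathbf F\cdot\mathbf K\,d\nu=0$, so the first term of Eq. (2) conserves both $E$ and $L$. The friction term gives

$$\dot E=-P,\qquad P=\frac{\Gamma}{6}G,\qquad G=\int\frac{|\mathbf F|^2}{n}\,d\nu , \tag{4}$$

and $\dot L=(5\Gamma/6)\int\mathbf F\cdot(\hat{\mathbf t}\times\mathbf K)\,d\nu$. Since $|\mathbf K|=r$, the Cauchy-Schwarz inequality yields

$$\dot L^2\le\frac{25\Gamma}{6}\,P\,I . \tag{5}$$

Our reference is a line constrained to remain straight. Averaging Eq. (2) along it with weight $n$ gives $\dot q=-\Gamma(1-q)/q$, so its lifetime is

$$t_{\rm 2D}=\frac{\Phi(q_0)}{\Gamma},\qquad \Phi(x)=-\ln(1-x)-x . \tag{6}$$

This has the familiar form of $R^2$ times a logarithm of the initial displacement [1].

## III. SINGLE VORTEX DECAY

Consider a line of arbitrary shape with initial values $L_0>0$ and $E_0$. Let $t_d$ be the time at which it leaves the condensate, so that $E\to0$. Our main result is

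$$\boxed{\;\frac{\Phi(L_0/E_0)}{C(\Lambda)}\;\le\;\Gamma t_d\;\le\;\Phi(Q_0)-\frac{\ln(1-Q_0)}{\Lambda^2}\;} \tag{7}$$

where $Q_0=E_0^{2/3}$ and

$$C(\Lambda)=\frac{25}{24\kappa},\qquad \kappa=\frac{10\Lambda^2-6}{10\Lambda^2-5}. \tag{8}$$

The lower bound holds for any finite collection of lines and loops. The upper bound holds for a single line with both ends on the surface and $E_0<1$.

For an initially straight line, $L_0/E_0=Q_0=q_0$. Equation (7) then compares $t_d$ directly with $t_{\rm 2D}$, however the line bends afterwards. For release close to the axis, $t_d/t_{\rm 2D}$ lies between $1/C$ and $1+\Lambda^{-2}$:

| $\Lambda$ | 1 | 2 | 4 | 8 |
|---|---|---|---|---|
| $C(\Lambda)$ | 1.302 | 1.072 | 1.048 | 1.043 |
| $1+\Lambda^{-2}$ | 2 | 1.25 | 1.063 | 1.016 |

### A. Energy cost of displacing a bent line

We first show that every configuration satisfies

$$E-L\ge\kappa I . \tag{9}$$

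Let $\epsilon=1-\kappa=1/(10\Lambda^2-5)$. Since $\epsilon\le1/5$,

$$(1+2\epsilon)^2\le1+5\epsilon=10\epsilon\Lambda^2 . \tag{10}$$

At a point of the condensate, write $q=1-r^2$ and $Z=\Lambda^2z^2/q\in[0,1]$, so that $n=q(1-Z)$. Define

$$H=\frac{q}{q+4\epsilon r^2},\qquad p=1-H,\qquad \chi=-\tfrac14Hzn^2 .$$

The function $\chi$ is smooth and vanishes on the surface, so its gradient integrates to zero along every line. Hence

$$L=\int n\,\mathbf A\cdot\hat{\mathbf t}\,d\nu,\qquad n\mathbf A=\tfrac54n^2\hat{\mathbf z}+\nabla\chi .$$

Using $dH/d(r^2)=-4\epsilon H^2/q^2$, the components of $\mathbf A$ are

$$A_z=q\left[1+\tfrac p4(1-5Z)\right],\qquad A_r=rzH\left[1+\frac{2\epsilon H}{q}(1-Z)\right].$$

Because $2\epsilon H/q=2\epsilon H+p/2$, the bracket in $A_r$ is at most $(1+2\epsilon)[1+p(1-Z)/2]$. With $r^2H/q=p/4\epsilon$ and Eq. (10), this gives

$$\frac{A_r^2}{q^2}\le\frac52\,Zp(1-p)\left[1+\tfrac p2(1-Z)\right]^2 .$$

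Adding $A_z^2/q^2$, we obtain

$$\frac{|\mathbf A|^2}{q^2}-\left(1+\frac p4\right)^2\le\frac52\,pZ\left\{-1-\frac p4+\frac{5pZ}{8}+(1-p)\left[1+\tfrac p2(1-Z)\right]^2\right\}.$$

The expression in braces is convex in $Z$. It equals $-(p+3p^2+p^3)/4$ at $Z=0$ and $-5p/8$ at $Z=1$, so it is never positive. Therefore

$$|\mathbf A|\le q+\tfrac14qp=q+\epsilon r^2H\le1-\kappa r^2 .$$

Integrating against $n\,d\nu$ proves Eq. (9). Reversing the orientation also shows that $|L|\le E$.

The weaker statement $E\ge L$ is contained in Theorem 3 of Ref. [11], and the stability proof there uses a linearized form of our integration by parts with $H=1$. The remainder $\kappa I$ is what allows a dynamical conclusion. Its coefficient is asymptotically optimal, because the lowest normal mode of Ref. [9] has $(E-L)/I\simeq1-1/(10\Lambda^2)$ at large $\Lambda$.

### B. Effect of geometry: the fastest possible decay

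Equations (5) and (9) give a closed inequality in $E$ and $L$:

$$\dot L^2\le4C\Gamma\,P\,(E-L),\qquad P=-\dot E . \tag{11}$$

Fix a level $a$ with $0\le a<L_0$ and a small $\eta>0$, and set

$$e=E-a+\eta,\qquad S=\frac{L-a}{e}.$$

While $L>a$ we have $0<S<1$ and $E-L\le e(1-S)$. Thus

$$e\dot S=\dot L+SP\ \ge\ SP-2\sqrt{C\Gamma Pe(1-S)}\ \ge\ -C\Gamma e\,\frac{1-S}{S},$$

where the last step minimizes over $P\ge0$. Since $\Phi'(S)=S/(1-S)$,

$$\frac{d}{dt}\Phi(S)\ge-C\Gamma . \tag{12}$$

When $L$ first reaches $a$, at time $t_a$, we have $S=0$. Integrating and letting $\eta\to0$ gives

$$\Gamma t_a\ge\frac1C\,\Phi\!\left(\frac{L_0-a}{E_0-a}\right). \tag{13}$$

The case $a=0$ is the lower bound in Eq. (7), since $E\to0$ forces $L\to0$.

Nothing was assumed about the amplitude, slope or spectrum of the Kelvin waves. Reconnections that conserve $L$ and do not raise $E$ cannot lower $S$, so they may be included. If $\alpha$ varies in space, Eqs. (5) and (13) hold with its maximum value in $\Gamma$.

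The same argument covers acoustic radiation. Suppose that, in addition to friction, the line emits excitations of frequency $\omega$ and angular momentum $\hbar j$, by any process and at any rate. These obey $\omega\ge\Omega_Lj$, where $\Omega_L$ is the Landau critical rotation frequency of the condensate [14]. In our units the emission therefore contributes

$$\dot E_{\rm s}\le0,\qquad \dot L_{\rm s}\ge S_L\dot E_{\rm s},\qquad S_L=\Omega_c/\Omega_L .$$

Its contribution to $e\dot S$ is at least $(S_L-S)\dot E_{\rm s}$, which is nonnegative when $S\ge S_L$. Equation (12) thus persists until $S$ falls to $S_L$, and for $L_0/E_0>S_L$,

$$\Gamma t_d\ge\frac{\Phi(L_0/E_0)-\Phi(S_L)}{C}. \tag{14}$$

In the Thomas-Fermi limit $S_L\sim\ell\,(\hbar\omega_r/\mu)^{2/3}$ [14], and the correction $\Phi(S_L)\simeq S_L^2/2$ vanishes. Radiation removes too little angular momentum per unit energy to hasten the decay beyond this limit.

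### C. Effect of geometry: the slowest possible decay

For the upper bound, let $Q=E^{2/3}<1$ and $J=EG/9$. We show that every smooth line with both ends on the surface obeys

$$Q(1-Q)\le J\left(1+\frac{1}{\Lambda^2Q}\right). \tag{15}$$

Write the length of the line as $2h/\Lambda$, so that $\int d\nu=3h/2$, and let $b=E/h$. Denote the arc-length centroid by $\bar{\mathbf x}$, and put $n_c=n(\bar{\mathbf x})$ and $\mathbf Y=\mathbf x-\bar{\mathbf x}$. We need four estimates.

*Spread.* Let $\sigma^2$ be the arc-length mean of $Y_x^2+Y_y^2+\Lambda^2Y_z^2$. As $n$ is quadratic, $E=(3h/2)(n_c-\sigma^2)$. The mean of $|\mathbf Y|^2$ on any curve is at most its squared length divided by 12, so $\sigma^2\le h^2/3$ and

$$n_c=\tfrac23b+\sigma^2\le\tfrac13(2b+h^2). \tag{16a}$$

*Translation.* We have $\int\mathbf F\,d\nu=-(3h/2)\nabla n(\bar{\mathbf x})$. The square of this vector is at most $EG$ by Cauchy-Schwarz, and $|\nabla n|^2\ge4(1-n)$ for $\Lambda\ge1$. Hence

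$$J\ge h^2(1-n_c). \tag{16b}$$

*Dilation.* Integration by parts gives

$$\int\mathbf F\cdot\mathbf Y\,d\nu=-E+3h\sigma^2=3h(n_c-b).$$

Since $|\mathbf Y|\le h/\Lambda$, Cauchy-Schwarz gives

$$(n_c-b)^2\le J/\Lambda^2 . \tag{16c}$$

*Density along the line.* From $\nabla_\perp n=n\mathbf k-\mathbf F$,

$$\partial_s^2n\ \ge\ -2\Lambda^2+n|\mathbf k|^2-\mathbf F\cdot\mathbf k\ \ge\ -2\Lambda^2-\frac{|\mathbf F|^2}{4n}.$$

We multiply by $s(2h/\Lambda-s)$, which lies between $0$ and $h^2/\Lambda^2$, and integrate twice by parts using $n=0$ at both ends. The result is

$$E\le h^3+\frac{h^2G}{8\Lambda^2}. \tag{16d}$$

Suppose first that $y=h/\sqrt Q\le1$. Equation (16d) reads $1-y^3\le9y^2J/(8\Lambda^2Q^2)$. Since $y^2(1-y^2)\le\frac23(1-y^3)$ on $[0,1]$, it follows that

$$1-y^2\le\frac{3J}{4\Lambda^2Q^2}.$$

Equations (16a) and (16b) give $J\ge h^2-(2Eh+h^4)/3\ge Qy^2-Q^2$. Therefore $Q(1-Q)\le J+Q(1-y^2)$, which implies Eq. (15).

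Now suppose that $h>\sqrt Q$. Then $b<Q$, and Eq. (16b) gives $J\ge Q(1-n_c)$. This settles the case $n_c\le Q$. Otherwise $\delta=n_c-b$ is positive, and Eq. (16a) gives

$$Q^3=b^2h^2\ge(n_c-\delta)^2(n_c+2\delta)\ge n_c^3-3n_c\delta^2 .$$

Using $n_c^3-Q^3\ge3n_cQ(n_c-Q)$ and Eq. (16c), we find $Q(n_c-Q)\le\delta^2\le J/\Lambda^2$. Adding this to $Q(1-n_c)\le J$ completes the proof of Eq. (15).

Equation (4) is equivalent to $\dot Q=-\Gamma J/Q^2$. Hence

$$\dot Q\le-\Gamma\,\frac{1-Q}{Q+\Lambda^{-2}},$$

and integrating from $Q_0$ to zero gives the upper bound in Eq. (7).

### D. Effect of temperature: thermal Kelvons

A reservoir continually replenishes the Kelvin waves, so the energy no longer decreases along each trajectory. We now show that a free energy can take its place.

As in c-field theory, thermal noise requires a cutoff. We retain the lines

$$x+iy=\frac{v(\zeta)}{\sqrt{1+|v|^2}},\qquad \Lambda z=\frac{\zeta}{\sqrt{1+|v|^2}},\qquad -1\le\zeta\le1,$$

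where $v$ is a complex polynomial of degree at most $M$. The case $M=0$ is the rigid line, and each further degree adds one Kelvin mode of unrestricted amplitude. An integration by parts gives

$$L=\frac34\int_{-1}^1(1-\zeta^2)(1+|v|^2)^{-5/2}\,d\zeta\le1 .$$

We say that the vortex has exited when $L$ first reaches a chosen level $L_*\in(0,1)$. The region $L\ge L_*$ is compact and has a smooth boundary, because $L$ decreases strictly to zero along every ray in the space of polynomials.

We project both terms of Eq. (2) onto this family.

- The conservative term becomes the Hamiltonian flow $\mathbf v_H$ of $E$ for the Magnus form $\int n\,\hat{\mathbf t}\cdot(\delta\mathbf x\times\delta\mathbf x')\,d\nu$. This form is nondegenerate, being nonzero on each pair $(\delta v,i\delta v)$. The flow conserves $E$, $L$ and the Liouville measure.
- The friction term becomes $-(\Gamma/6)\nabla E$, with the gradient taken in the metric $\int n|\delta\mathbf x_\perp|^2d\nu$. By Eq. (3), $|\nabla L|^2\le25I$.

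Adding noise at the reduced temperature $\tau=k_BT/E_v$, according to the fluctuation-dissipation relation, gives

$$\partial_t\rho=-{\rm div}(\rho\,\mathbf v_H)+\frac{\Gamma}{6}\,{\rm div}(\rho\nabla E+\tau\nabla\rho), \tag{17}$$

with $\rho=0$ at $L=L_*$. Divergences and the integrals below refer to the Liouville measure on $L\ge L_*$. For $M=0$, Eq. (17) reproduces the point-vortex diffusion coefficient of Ref. [7].

We start from $\rho_0\propto e^{-(E-L)/\tau}$. This is a vortex with thermal Kelvons, equilibrated with a reservoir rotating at $\Omega_c$, which is stopped at $t=0$. For any $\theta>0$, define the equilibrium quantity

$$\Delta=\tau+\tau\ln\left\langle e^{\theta I/\tau}\right\rangle_0 . \tag{18}$$

To bound the decay in terms of $\Delta$, let

$$w=e^{-E/\tau},\qquad f=\rho/w,\qquad \tilde L=L-L_*,\qquad \frac1c=\int w\,e^{(\tilde L+\theta I)/\tau},$$

and introduce

$$\mathcal L=\int\rho\,\tilde L,\qquad \mathcal E=\tau+\tau\int w\left[(f+c)\ln\left(1+\frac fc\right)-f-c\right].$$

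The Hamiltonian flow changes neither quantity. Both $\tilde L$ and $\ln(1+f/c)$ vanish on the boundary, so integration by parts gives

$$\dot{\mathcal L}=-\frac{\Gamma\tau}{6}\int w\,\nabla L\cdot\nabla f,\qquad \dot{\mathcal E}=-\frac{\Gamma\tau^2}{6}\int\frac{w\,|\nabla f|^2}{f+c}.$$

By Cauchy-Schwarz,

$$\dot{\mathcal L}^2\le\frac{25\Gamma}{6}\,(-\dot{\mathcal E})\int w(f+c)\,I .$$

We now apply Young's inequality $XY\le X\ln X-X+e^Y$ with $X=1+f/c$ and $Y=(\tilde L+\theta I)/\tau$. Integrating it against $\tau cw$ and dropping the nonnegative term $c\int w\tilde L$ gives

$$\theta\int w(f+c)\,I\le\mathcal E-\mathcal L .$$

Therefore

$$\dot{\mathcal L}^2\le\frac{25\Gamma}{6\theta}\,(-\dot{\mathcal E})\,(\mathcal E-\mathcal L), \tag{19}$$

which is Eq. (11) with $\theta$ in place of $\kappa$.

It remains to bound the initial value of $\mathcal E$. With $u=f/c$, the square bracket in $\mathcal E$ equals

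$$f\ln u+c\left[u\ln(1+1/u)+\ln(1+u)-u-1\right]\le f\ln u .$$

At $t=0$ we have $\tau\ln u=\tilde L+\Delta-\tau$, so $\mathcal E(0)\le\mathcal L_0+\Delta$, where $\mathcal L_0=\mathcal L(0)$. By the argument leading to Eq. (13), the time for $\mathcal L$ to fall to $a$ satisfies

$$\Gamma t_a\ge\frac{24\theta}{25}\,\Phi\!\left(\frac{\mathcal L_0-a}{\mathcal L_0-a+\Delta}\right). \tag{20}$$

Since $L\le1$, the survival probability is at least $\mathcal L/(1-L_*)$. The mean first exit time $\bar t$ thus obeys

$$(1-L_*)\,\bar t\ \ge\ \int_0^\infty\mathcal L\,dt\ \ge\ \int_0^{\mathcal L_0}t_a\,da .$$

The integral of the function $\Phi$ in Eq. (20) over $a$ is $(\mathcal L_0+2\Delta)\ln(1+\mathcal L_0/\Delta)-2\mathcal L_0$. We conclude that

$$\boxed{\;\Gamma\bar t\ \ge\ \frac{24\theta}{25}\,\frac{\mathcal L_0}{1-L_*}\left[\ln\left(1+\frac{\mathcal L_0}{\Delta}\right)-2\right]\;} \tag{21}$$

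for every temperature, cutoff and friction strength. The right side involves only equilibrium averages and does not depend on $\alpha$. It therefore covers weak damping, where nonlinear Kelvon scattering is faster than the decay and a linearized treatment is not controlled.

At low temperature $\Delta$ can be evaluated. Take $\theta<\kappa$. By Eq. (9), $E-L-\theta I$ then has a unique nondegenerate minimum at the axial line $v=0$, so Laplace's method applies as $\tau\to0$ at fixed $M$. To second order in $v$,

$$I=\frac34\int(1-\zeta^2)|v|^2d\zeta,\qquad L=1-\frac52I,$$

$$E=1+\frac34\int\left[\frac{\Lambda^2}{2}(1-\zeta^2)|v'|^2-|v|^2\right]d\zeta . \tag{22}$$

Let $d_0\le d_1\le\dots$ be the eigenvalues of the form $E-L$ relative to $I$. Then $\mathcal L_0\to1-L_*$ and

$$\frac{\Delta}{\tau}\to1-\sum_{j=0}^M\ln\left(1-\frac{\theta}{d_j}\right).$$

Equation (9) gives $d_0\ge\kappa$. If $v$ is orthogonal to the first $j$ Legendre polynomials, then $\int(1-\zeta^2)|v'|^2\ge j(j+1)\int|v|^2$. The min-max principle therefore gives

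$$d_j\ge\tfrac12\left[\Lambda^2j(j+1)+3\right],\qquad j\ge1 .$$

Each Kelvin mode contributes at most $\theta/(d_j-\theta)\le2\theta/[\Lambda^2j(j+1)]$. Summing over $j$,

$$\lim_{\tau\to0}\frac{\Delta}{\tau}\le1+\ln\frac{\kappa}{\kappa-\theta}+\frac{2\theta}{\Lambda^2}, \tag{23}$$

whatever the cutoff. The whole thermal Kelvon gas enters only through the last term, which sits inside the logarithm in Eq. (21). Letting $\theta\to\kappa$ afterwards gives

$$\liminf_{\tau\to0}\frac{\Gamma\bar t}{\ln(1/\tau)}\ge\frac{1}{C(\Lambda)}, \tag{24}$$

uniformly in $\alpha$. For comparison, Eq. (6) with a thermal initial displacement $r_0^2\sim\tau$ gives $\Gamma t_{\rm 2D}\simeq\ln(1/\tau)$.

## IV. COMPARISON WITH SIMULATIONS

The simulations of Refs. [4,5] hold $\bar\omega=(\omega_r^2\omega_z)^{1/3}$ and the atom number fixed. In the Thomas-Fermi regime this fixes $\mu$, $n_0$ and $\xi$, but it does not fix the radius: $R^2\propto\Lambda^{2/3}$. Consequently

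$$\Gamma=\frac{3\alpha\hbar\ell\,\bar\omega^2}{2\mu}\,\Lambda^{-2/3}. \tag{25}$$

At fixed $\alpha\ell$, a perfectly straight vortex already lives four times longer at $\Lambda=8$ than at $\Lambda=1$. For release near the axis, Eq. (7) allows bending to increase this ratio by at most a third.

Published lifetimes are consistent with this picture. Between $\Lambda=1$ and $\Lambda=4$, Eq. (25) gives a factor $4^{2/3}\approx2.5$. The slow growth of $\ell$ lowers it by roughly 10–25%, depending on whether $\alpha$ also contains a factor $\ell$. Table II of Ref. [4] reports:

| Method | $T/T_c$ | Lifetime, $\Lambda=1$ | Lifetime, $\Lambda=4$ | Ratio |
|---|---|---|---|---|
| Damped, no noise | 0.78 | 33.7 s | 69.4 s | 2.1 |
| Damped, no noise | 0.93 | 21.0 s | 53.9 s | 2.6 |
| SPGPE | 0.78 | 10.7 s | 20.4 s | 1.9 |
| SPGPE | 0.93 | 1.5 s | 2.0 s | 1.3 |

The dependence on geometry is fully present in the runs without noise, which sustain no thermal Kelvons. Including thermal fluctuations shortens the lifetimes but does not strengthen that dependence.

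Equation (22) also suggests why Kelvon power and decay rate fall together in Ref. [5]. The energy is diagonal in the Legendre expansion $v=\sum_jc_jP_j$. For $\Lambda>1$, equipartition in the bending modes $j\ge1$ gives

$$R^2\langle|c_j|^2\rangle=\frac{mk_BT\,R_z}{\pi\hbar^2n_0\ell}\;\frac{2j+1}{j(j+1)-2\Lambda^{-2}} .$$

Away from $\Lambda=1$ the bending variance scales as $R_z$, while the decay rate scales as $R^{-2}$. At fixed $\bar\omega$, both are proportional to $\Lambda^{-2/3}$.

The two effects can be separated by varying $\omega_z$ at fixed $\omega_r$, $\mu$ and $T$. The bending variance should then fall as $1/\Lambda$. At fixed $\alpha$, the lifetime from a given initial radius should stay within the interval (7).

## V. CONCLUSIONS AND OUTLOOK

*Damped decay.*— In the Thomas-Fermi line model, the lifetime of an arbitrarily bent vortex obeys the two-sided bound (7) for every $\Lambda\ge1$. Bending accelerates the decay by a factor of at most $C(\Lambda)$, and sound emission adds only the small correction in Eq. (14). In this sense the decay is close to two-dimensional well below the oblateness $\Lambda_c\approx8$ inferred in Ref. [5]. We have not shown that the factor $25/24$ remaining at large $\Lambda$ is necessary. The lowest normal mode [9] requires only $C\gtrsim1+1/(15\Lambda^2)$.

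*Thermal decay.*— Equation (21) bounds the mean first exit time by an equilibrium average, to all orders in the Kelvon interactions. At low temperature it limits the acceleration by the same factor $C(\Lambda)$. This bound is one-sided, and its additive constants matter at realistic temperatures. For $\tau=10^{-3}$, $L_*=0.1$ and $\theta=0.9\kappa$, inserting Eq. (23) gives $\Gamma\bar t\gtrsim2.2$ at $\Lambda=1$ and $\Gamma\bar t\gtrsim3.1$ at $\Lambda=8$, against $\ln(1/\tau)=6.9$.

*Beyond the line model.*— Scattering of thermal phonons and atoms enters our treatment only through $\alpha$, whose own dependence on geometry we have not calculated. The line description also fails once $\mu$ is comparable to $\hbar\omega_z$, as in the flattest and hottest clouds of Ref. [5]. We therefore do not explain the plateau and the upturn in decay rate reported there. Our bounds point to changes in the friction, or to quasi-2D physics, as the place to look for their origin.

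## References

[1] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **60**, R1779 (1999).

[2] R. A. Duine, B. W. A. Leurs, and H. T. C. Stoof, Phys. Rev. A **69**, 053623 (2004).

[3] B. Jackson, N. P. Proukakis, C. F. Barenghi, and E. Zaremba, Phys. Rev. A **79**, 053615 (2009).

[4] S. J. Rooney, A. S. Bradley, and P. B. Blakie, Phys. Rev. A **81**, 023630 (2010).

[5] S. J. Rooney, P. B. Blakie, B. P. Anderson, and A. S. Bradley, Phys. Rev. A **84**, 023637 (2011).

[6] S. J. Rooney, A. J. Allen, U. Zülicke, N. P. Proukakis, and A. S. Bradley, Phys. Rev. A **93**, 063603 (2016).

[7] Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, Phys. Rev. Research **5**, 013184 (2023).

[8] N. A. Krause and A. S. Bradley, arXiv:2612.32175 (2026).

[9] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000). We use Eqs. (38) and (64) of that paper.

[10] A. Aftalion and T. Rivière, Phys. Rev. A **64**, 043611 (2001).

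[11] A. Aftalion and R. L. Jerrard, Phys. Rev. A **66**, 023611 (2002).

[12] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

[13] K. W. Schwarz, Phys. Rev. B **31**, 5782 (1985).

[14] J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001).
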